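\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ar}{Ar}

\begin{document}

\title{The torsion of the higher skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the higher Conway skein modules of Andersen and Turaev over $\Z[h]$, torsion included, in terms of the Vassiliev filtration and the Homfly polynomial. The computation extends from the 3-sphere to all atoroidal 3-manifolds and, after inverting $h$, to all 3-manifolds. An example shows that the description of the torsion can fail when there is an essential torus.
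\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A double point $X_\bullet$ of a singular link can be replaced by a positive crossing $X_+$, a negative crossing $X_-$, or the oriented smoothing $X_0$. Let $M$ be a connected oriented 3-manifold, let $V$ be the free abelian group on the isotopy classes of non-empty oriented links in $M$, and set $A=V[h]$. Substituting $X_+-X_-$ for the double points of all singular links with $n$ double points, one obtains generators of the $n$-th term $V_n\subset V$ of the Vassiliev filtration. The substitution
\[X_\bullet\mapsto X_+-X_--hX_0\]
defines in the same way a $\Z[h]$-submodule $A_n\subset A$. The quotients $A_n/A_{n+1}$ are the higher Conway skein modules, introduced by Andersen and Turaev \cite{AT}.

Write $\Tors$ for the $h$-torsion of a $\Z[h]$-module, that is, the kernel of multiplication by $h$. The main theorem of \cite{AT} states that for $M=S^3$,
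\begin{equation}\label{ATthm}
A_n/A_{n+1}\cong \Tors(A_n/A_{n+1})\oplus\Z[h]^{n+1},
\end{equation}
and gives generators of the second summand. The first summand is left undetermined. The sequel \cite{AT2} partially computes the analogous modules for the Homfly relation in an arbitrary 3-manifold, over rings in which $h$ is invertible. In this paper we determine the $h$-torsion and study how far the answer extends to other manifolds.

We need two maps. Put $V_j=V$ for $j\le 0$ and
$F_n=\bigoplus_{i\ge0}h^iV_{n-i}\subset A$.
Then $A_n\subset F_n$ and $hF_n\subset F_{n+1}$. The inclusion induces the \emph{symbol}
\[\phi_n:A_n/A_{n+1}\to F_n/F_{n+1}=\bigoplus_{j=0}^nV_j/V_{j+1},\]
whose $j$-th component is the coefficient of $h^{n-j}$.

Let $u$ be the operator which adds a split unknot. The group $H=V/V_1$ is freely generated by the homotopy classes of links. For $M=S^3$ we identify it with $\Z[u]$, sending the unknot to $1$. In this case the substitution $X_\bullet\mapsto X_0-uX_-$ gives well-defined homomorphisms $W_j:V_j/V_{j+1}\to H$, the weight systems of the Homfly polynomial. Define
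\[\psi_n(v_0,\dots,v_n)=\Big(\sum_{j=0}^k\binom{n-j}{k-j}W_j(v_j)\ \bmod u^{k+1}\Big)_{k=0,\dots,n}.\]

\begin{thm}\label{main}
For $M=S^3$ and every $n\ge0$, the sequence
\[0\to\Tors(A_n/A_{n+1})\xrightarrow{\ \phi_n\ }\bigoplus_{j=0}^nV_j/V_{j+1}\xrightarrow{\ \psi_n\ }\bigoplus_{k=0}^n\Z[u]/(u^{k+1})\to0\]
is exact.
\end{thm}

Thus the torsion is an explicit subgroup of $\bigoplus_{j\le n}V_j/V_{j+1}$, and the quotient is free abelian of rank $(n+1)(n+2)/2$. If we do not insist on a canonical isomorphism, the answer is shorter.

\begin{cor}\label{cor1}
For $M=S^3$ there is an isomorphism of $\Z[h]$-modules
\[A_n/A_{n+1}\cong\Z[h]^{n+1}\oplus\bigoplus_{j=0}^nV_j/V_{j+1},\]
where $h$ acts as zero on the groups $V_j/V_{j+1}$.
\end{cor}

Let $\cS$ be the Homfly skein module of $M$, that is, the $\Z[a^{\pm1},z^{\pm1}]$-module generated by the non-empty oriented links modulo the relation $X_+=aX_-+zX_0$. The Homfly polynomial \cite{HOMFLY,PT} identifies $\cS(S^3)$ with $\Z[a^{\pm1},z^{\pm1}]$.

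\begin{cor}\label{cor2}
Two links $L,L'\subset S^3$ satisfy $L-L'\in A_n$ if and only if $L-L'\in V_n$ and their Homfly polynomials are congruent modulo $(a-1)^n$. Moreover,
\[\bigcap_nA_n=\Big(\bigcap_nV_n\Big)[h].\]
\end{cor}

We turn to other manifolds. Call $M$ \emph{atoroidal} if $\pi_2(M)=0$ and any two commuting elements of $\pi_1(M)$ generate a subgroup which is cyclic or is conjugate into the image of the fundamental group of a torus component of $\partial M$. Examples are closed manifolds with finite fundamental group, compact manifolds whose interior is hyperbolic of finite volume, handlebodies, and cylinders over compact oriented surfaces other than $S^2$.

\begin{thm}\label{ator}
If $M$ is atoroidal, then the maps $W_j$ are well defined and for every $n\ge0$ the sequence
\begin{equation}\label{seq}
0\to\Tors(A_n/A_{n+1})\xrightarrow{\ \phi_n\ }\bigoplus_{j=0}^nV_j/V_{j+1}\xrightarrow{\ \psi_n\ }\bigoplus_{k=0}^nH/u^{k+1}H\to0
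\end{equation}
is exact.
\end{thm}

The quotient of $A_n/A_{n+1}$ by its torsion is computed in Theorem \ref{general}. Over $\Lambda=\Z[h,h^{-1}]$ no hypothesis on $M$ or on $\cS$ is needed.

\begin{thm}\label{local}
For every $M$, the identity on links induces isomorphisms
\[\Lambda\otimes_{\Z[h]}(A/A_n)\cong\cS[h]/(a-1,z-h)^n\cS[h].\]
Consequently, with $h$ acting as $z$ on the right,
\[\Lambda\otimes_{\Z[h]}(A_n/A_{n+1})\cong\bigoplus_{l=0}^n(a-1)^l\cS/(a-1)^{l+1}\cS.\]
\end{thm}

One might hope that the symbol is injective on the torsion for every $M$. This is false even for closed irreducible manifolds, since $\phi_n$ vanishes on multiples of $h$ and we have the following result.

\begin{thm}\label{counter}
Let $M$ be obtained by gluing two copies of the figure-eight knot exterior along their boundaries. For every $n\ge0$, the module $A_n/A_{n+1}$ contains a non-zero element which is both divisible by $h$ and annihilated by $h$.
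\end{thm}

\begin{rems}
1. It is stated after Theorem 1.1 of \cite{AT} that setting $h=0$ embeds $\Q\otimes\Tors(A_n/A_{n+1})$ in $\Q\otimes(V_n/V_{n+1})$ with codimension $n+1$. For $n\ge1$ this remark, which does not affect \eqref{ATthm}, needs correction. If $O$ is the unknot, then $h^nu^{n+1}O$ represents an $h$-torsion class. The class has infinite order, since its symbol is $(u^{n+1},0,\dots,0)$, but it vanishes at $h=0$.

2. Links in $S^3$ with the same Homfly polynomial are equal in every $\Lambda\otimes(A/A_n)$, as was observed in \cite{AT}. By Corollary \ref{cor2}, they are equal in $A/A_n$ exactly when no Vassiliev invariant of order less than $n$, with values in any abelian group, separates them.

3. We do not compute the groups $V_j/V_{j+1}$ themselves. For $S^3$ they are given over $\Q$ by chord diagrams \cite{BN}, and Corollary \ref{cor1} shows that any description of $A_n/A_{n+1}$ must contain them. We also do not determine the torsion for general manifolds with essential spheres or tori.

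4. Lemma \ref{square} is a variant of the 8T- and 6T-relations of \cite{AT}, and the element $\kappa$ used there is a form of the skein relation in \cite[Section 6]{AT}. The integration of invariants of singular links is due to Lin and Kalfagianni \cite{Lin,KL}. Power series Homfly invariants for atoroidal manifolds were constructed in \cite{KL} and by Kaiser \cite{Ka}, and Proposition \ref{nozt} is a version of their results which needs no completion. It is also known that sliding a curve around a torus produces torsion in skein modules \cite{Pr,Ka}. The new point in Theorem \ref{counter} is that such a class can be divisible by $h$.
\end{rems}

The plan of the paper is this. Section \ref{ideals} contains the identity between ideals of tangles on which the positive results rest. In Section \ref{homfly} we compare $A$ with the Homfly skein module and prove Theorem \ref{local}. Theorems \ref{main} and \ref{ator} and the corollaries are proved in Section \ref{proofmain}, and Theorem \ref{counter} in Section \ref{proofcounter}.

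\section{The Homfly ideal and its square}\label{ideals}

\subsection{Ideals of tangles.}
Put $c=1-u^2$. A bar over a $\Z[u]$-module will mean that $c$ has been inverted, so that $\bar A=A[c^{-1}]$.

By a tangle we mean an oriented tangle with non-empty boundary in a 3-ball, possibly with closed components. We consider linear combinations of tangles with a common boundary and coefficients in $\Z[u,c^{-1},h]$, identifying multiplication by $u$ with the addition of a split unknot. To \emph{complete} a combination is to embed its ball in a larger ball, or in $M$, and to add a fixed tangle in the complement.

An \emph{ideal} is a family of combinations closed under linear operations and under completion in balls. The product of two ideals is generated by the combinations obtained by placing an element of each in two disjoint balls and completing. This product is commutative, associative and distributive. For an ideal $I$, let $\la I\ra\subset\bar A$ be the submodule generated by the completions of its elements in $M$. A scalar, regarded as an element of an ideal, means that multiple of a single strand.

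We compose tangles with upward ends as we compose braids, and write $\sigma=X_+$, $\sigma^{-1}=X_-$, $1=X_0$. Let $\tr$ be the operation which closes the rightmost strand. On two strands, $\tr(1)=u$ and $\tr(\sigma^{\pm1})=1$. Define
\[\zeta=c^{-1}(\tr(\sigma^2)-u).\]
This combination has one incoming and one outgoing end, so it can be inserted in a strand and slid along it. Let $\zeta_1,\zeta_2$ be the results of inserting it in the first and second strands of $X_0$. Then $\zeta_1\sigma^{\pm1}=\sigma^{\pm1}\zeta_2$. Put
\[\delta=\zeta_1-\zeta_2,\qquad \kappa=\sigma-\sigma^{-1}-\zeta_1(1-u\sigma^{-1}),\qquad \rho=\sigma-\sigma^{-1}-h.\]
Any two points of a tangle can be joined by an arc in its complement, and a neighbourhood of this arc meets the tangle in a copy of $X_0$. Hence moving $\zeta$ from one point of a tangle to another changes the result by a completion of $\delta$. The arc can be chosen to avoid any given disjoint balls which do not contain the two points.

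We shall use four ideals:
\[J=(\sigma-\sigma^{-1}),\qquad K=(\kappa,\delta),\qquad I=(\rho),\qquad F=J+(h).\]
By definition, $\la I^n\ra=\bar A_n$ and $\la F^n\ra=\bar F_n$. Since $c\zeta=\tr((\sigma-\sigma^{-1})\sigma)$ lies in $J$,
\begin{equation}\label{JK}
J=K+(\zeta),\qquad F=K+(\zeta,h).
\end{equation}
Next, $\tr(\rho)=-hu$ and $\tr(\rho\sigma)=c\zeta-h$. So $I$ contains $hu$ and $\zeta-h=c^{-1}(c\zeta-h+hu^2)$. Modulo these two elements we have $\delta=0$ and $\kappa=\rho$. Therefore
\begin{equation}\label{IK}
I=K+(hu,\zeta-h).
\end{equation}
The formula for $\tr(\rho)$ and the equality $u(\sigma-\sigma^{-1})=u\rho+hu$ do not involve $c^{-1}$. They give
\begin{equation}\label{unF}
u^nF_n\subset A_n,\qquad\text{and in particular}\qquad (hu)^nA\subset A_n.
\end{equation}

\subsection{The basic identity.}

\begin{lem}\label{square}
$JK=K^2$.
\end{lem}

\begin{proof}
By \eqref{JK} it suffices to show that $(\zeta)K\subset K^2$. All congruences in this proof are modulo $K^2$.

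Suppose that a combination contains an element of $K$ in a ball $B$. Then a copy of $\zeta$ outside $B$ may be moved to any other point outside $B$. So the insertion of $\zeta$ defines an operator $z$ on $K/K^2$ which commutes with completions. The relation $\kappa=0$ may also be used outside $B$. With $a=1-zu$, it reads
\begin{equation}\label{hecke}
\sigma\equiv a\sigma^{-1}+z.
\end{equation}
We have to prove that $z\delta\equiv0$ and $z\kappa\equiv0$.

The rule $\zeta_1\sigma^{\pm1}=\sigma^{\pm1}\zeta_2$ gives $\zeta_1\kappa-\kappa\zeta_2=-\zeta_1\delta$. Both terms on the left are congruent to $z\kappa$, so $z\delta\equiv0$.

Now take three strands, with braid generators $\sigma_1,\sigma_2$. By isotopy, for $\epsilon=\pm1$,
\[\sigma_1^\epsilon\sigma_2^\epsilon\,(\kappa\otimes1)=(1\otimes\kappa)\,\sigma_1^\epsilon\sigma_2^\epsilon .\]
By \eqref{hecke}, the element $\sigma_1\sigma_2-a^2\sigma_1^{-1}\sigma_2^{-1}$ acts on $K/K^2$, from either side, as $z(\sigma_2+a\sigma_1^{-1})$. Hence
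\[z(\sigma_2+a\sigma_1^{-1})(\kappa\otimes1)\equiv z(1\otimes\kappa)(\sigma_2+a\sigma_1^{-1}).\]
Closing the third strand, we obtain
\[z(1+au\sigma^{-1})\kappa\equiv z\,\big(1\otimes\tr(\kappa\sigma)\big)+za\,\big(1\otimes\tr(\kappa)\big)\sigma^{-1}.\]
The right-hand side vanishes, because
\[\tr(\kappa)=1-1-\zeta(u-u)=0,\qquad \tr(\kappa\sigma)=\tr(\sigma^2)-u-\zeta(1-u^2)=0.\]
Finally, \eqref{hecke} gives $a\sigma^{-2}\equiv1-z\sigma^{-1}$, so that $(1-u\sigma^{-1})(1+au\sigma^{-1})$ acts as $c$. Thus $cz\kappa\equiv0$, and $c$ is invertible.
\end{proof}

\begin{cor}\label{FK}
For all $n\ge1$, we have $F^{n-1}K\subset I^n$.
\end{cor}

\begin{proof}
By Lemma \ref{square} and \eqref{IK}, $JK\subset IK$ and $hK\subset(\zeta-h)K+(\zeta)K\subset IK$. So $FK\subset IK$, and by induction $F^{n-1}K\subset I^{n-1}K\subset I^n$.
\end{proof}

\section{The Homfly skein module and proof of Theorem \ref{local}}\label{homfly}

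We use a form of the Homfly skein module in which $z$ is not inverted. Let $S^0$ be the quotient of the $\Z[z]$-module $V[z]$ by the relation
\begin{equation}\label{skein}
X_+-X_-=z(X_0-uX_-),
\end{equation}
and let $S=S^0[c^{-1}]$. Denote by $P:\bar A\to S[h]$ the map induced by the identity on links. Put $\fm=(z,h)$ and $\fq=(zu,z-h)=(hu,z-h)$.

\begin{lem}\label{kerP}
The map $P$ is onto, its kernel is $\la K\ra$, and it turns the insertion of $\zeta$ into multiplication by $z$.
\end{lem}

\begin{proof}
Relation \eqref{skein} gives $\tr(\sigma^2)-u=z(1-u^2)$, which is the last claim. It follows that $P$ is onto and annihilates $\la K\ra$.

Conversely, inserting $\zeta$ in a link gives an element of $\bar A/\la K\ra$ which does not depend on the point of insertion. The resulting linear map annihilates $\la K\ra$, since we may insert $\zeta$ outside the ball containing $\kappa$ or $\delta$. Let $z$ act on $\bar A/\la K\ra$ by this operator. Then $\kappa=0$ becomes \eqref{skein}, and we obtain an inverse $S[h]\to\bar A/\la K\ra$.
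\end{proof}

\begin{prop}\label{compare}
Let $n\ge1$.

{\rm(i)} $P(\bar F_n)=\fm^nS[h]$ and $P(\bar A_n)=\fq^nS[h]$.

{\rm(ii)} $h^{n-1}\ker P\subset\bar A_n$.

{\rm(iii)} If multiplication by $z$ is injective on $S$, then
\[A_n=\{x\in F_n\,|\,P(x)\in\fq^nS[h]\}.\]
\end{prop}

\begin{proof}
Claim (i) follows from Lemma \ref{kerP} together with \eqref{JK} and \eqref{IK}. Claim (ii) follows from Lemma \ref{kerP} and Corollary \ref{FK}.

For (iii), we first show that for $j\ge1$,
\begin{equation}\label{KV}
\la J^j\ra\cap\ker P\subset\la J^{j-1}K\ra.
\end{equation}
For $v\in\bar A$, let $Z(v)$ be the result of inserting $j$ copies of $\zeta$ in each link occurring in $v$. Modulo $\la J^{j-1}K\ra$, it does not depend on where they are inserted. By \eqref{JK}, $J^j\subset J^{j-1}K+(\zeta)^j$. So any $w\in\la J^j\ra$ is congruent to some $Z(v)$ modulo $\la J^{j-1}K\ra$. If $P(w)=0$, then $z^jP(v)=0$, so $P(v)=0$ and $v\in\la K\ra$. Inserting the copies of $\zeta$ outside the balls containing $\kappa$ or $\delta$, we see that $Z(v)\in\la J^{j-1}K\ra$. This proves \eqref{KV}.

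Now let $y=\sum_ih^iv_i\in\bar F_n\cap\ker P$, where $v_i\in\bar V_{n-i}$. Then $P(v_i)=0$ for each $i$. By \eqref{KV} for $i<n$, and by Lemma \ref{kerP} for $i\ge n$, we have $h^iv_i\in\la F^{n-1}K\ra$. Corollary \ref{FK} gives $y\in\bar A_n$.

Finally, let $x\in F_n$ and $P(x)\in\fq^nS[h]$. By (i), $x$ differs from an element of $\bar A_n$ by an element of $\bar F_n\cap\ker P$. So $x\in\bar A_n$, that is, $c^Nx\in A_n$ for some $N$. Also $u^nx\in A_n$ by \eqref{unF}. Since $c^N$ and $u^n$ generate the unit ideal of $\Z[u]$, we get $x\in A_n$. The opposite inclusion follows from (i).
\end{proof}

\subsection*{Proof of Theorem \ref{local}.}
By \eqref{unF}, $u$ is nilpotent on $\Lambda\otimes(A/A_n)$, so $c$ is invertible on it. Parts (i) and (ii) of Proposition \ref{compare} now give
\[\Lambda\otimes(A/A_n)\cong\Lambda\otimes(S[h]/\fq^nS[h]).\]
In the ring $\Z[z,u,h^{\pm1}]/\fq^n$ the elements $z$, $c$ and $a=1-zu$ are invertible. This identifies it with $\Z[a^{\pm1},z^{\pm1},h]/(a-1,z-h)^n$, and turns \eqref{skein} into the defining relation of $\cS$. That relation, applied to a curl, shows that adding a split unknot acts on $\cS$ as $(1-a)/z=u$. Hence the two modules in the first claim have the same presentation. The second claim follows from the decomposition
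\[(a-1,z-h)^n\cS[h]=\bigoplus_{i\ge0}(h-z)^i(a-1)^{\max(n-i,0)}\cS.\]
\qed

\section{Proof of Theorems \ref{main} and \ref{ator}}\label{proofmain}

\subsection{Integration of invariants of singular links.}
Let $f$ be an isotopy invariant of singular links with one double point, with values in an abelian group. We call $f$ \emph{closed} if it vanishes when the double point is that of a small curl, and if
\[f(L_{\bullet+})-f(L_{\bullet-})=f(L_{+\bullet})-f(L_{-\bullet})\]
for every singular link $L_{\bullet\bullet}$ with two double points. For a generic homotopy $\Phi$ between two links, let $\int_\Phi f$ be the sum of the values of $f$ at the crossing changes of $\Phi$. A value is counted with sign $+$ when $X_-$ changes to $X_+$, and with sign $-$ otherwise.

We use the following general position theorem, see \cite{Lin} and \cite[Proposition 2.1.1 and Remark 2.1.2]{KL}. Consider a family of maps of a union of circles to $M$, parametrised by a disc and generic on its boundary. It can be perturbed, relative to the boundary, so that the non-embeddings form a graph. The edges consist of links with one double point. Each interior vertex is either four-valent, with two double points, or univalent, where a curl shrinks away. It follows that for closed $f$ the integral $\int_\Phi f$ depends only on the homotopy class of $\Phi$ relative to its ends. For a loop $\Phi$ it depends only on the free homotopy class.

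Call a loop \emph{elementary} if only one component moves. This component sweeps out a map $S^1\times S^1\to M$ and so determines a pair of commuting elements $(g,g')$ of $\pi_1(M)$ up to conjugation, where $g$ is the class of the component. Call the loop \emph{essential} if the group $\la g,g'\ra$ is neither cyclic nor conjugate into the image of the group of a boundary torus.

\begin{lem}\label{integrate}
Suppose that $\pi_2(M)=0$, that $f$ is closed, and that $\int_\Phi f=0$ for all essential elementary loops $\Phi$. Then there is a link invariant $\beta$ with $\beta(X_+)-\beta(X_-)=f(X_\bullet)$.
\end{lem}

\begin{proof}
We define $\beta$ by integrating $f$ from a chosen link in each homotopy class. We must check that the integral vanishes along each homotopy from a link to itself, possibly with its components permuted.

Two homotopic components can be deformed into parallel copies of one knot, and these are exchanged by an isotopy in a tubular neighbourhood. So each admissible permutation is realised by a homotopy with zero integral, and it remains to consider loops. The mapping space is a product over the components, so we may assume that the loop is elementary. Since $\pi_2(M)=0$, the motion of the moving component is determined up to homotopy by the conjugacy class of $(g,g')$.

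If $g=e^k$ and $g'=e^l$, choose a solid torus $N$ whose core represents $e$. Take a knot in $N$ of class $k$ and rotate $N$ longitudinally $l$ times. If $g,g'$ come from a boundary torus $T$, let $N=T\times[0,1]$ be a collar. Take a knot in $N$ of class $g$ and translate it along $g'$. In both cases the other components can be homotoped off $N$. The loop is then an isotopy, and its integral is zero.
\end{proof}

\begin{prop}\label{nozt}
If $M$ is atoroidal, then multiplication by $z$ is injective on $S$.
\end{prop}

\begin{proof}
Put $f(X_\bullet)=X_0-uX_-\in S^0$. This vanishes on a curl. For a link with two double points, both sides of the second closedness condition equal $z$ times the result of substituting $X_0-uX_-$ for both points. So $f$ is closed. There are no essential loops, and Lemma \ref{integrate} gives a homomorphism $\beta:V\to S^0$ with $\beta(X_+-X_-)=X_0-uX_-$. The additive map
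\[V[z]\to S^0,\qquad \sum_{i\ge0}z^iv_i\mapsto\beta(v_0)+\sum_{i\ge1}z^{i-1}v_i\]
annihilates the relation \eqref{skein} and its multiples by powers of $z$. It induces a left inverse of multiplication by $z$ on $S^0$. Injectivity is preserved when $c$ is inverted.
\end{proof}

\subsection{The exact sequence.}
The 3-sphere is atoroidal. Hence Theorems \ref{main} and \ref{ator} both follow from Proposition \ref{nozt} and the next result.

\begin{thm}\label{general}
Suppose that multiplication by $z$ is injective on $S$. Then the maps $W_j$ are well defined and the sequence \eqref{seq} is exact. Moreover, with $h$ acting as $z$ on the right,
\[(A_n/A_{n+1})/\Tors(A_n/A_{n+1})\cong\bigoplus_{k=0}^nu^kS/u^{k+1}S.\]
\end{thm}

\begin{proof}
Setting $z=0$ in \eqref{skein} gives $S/zS=\bar H$. The group $H$ is graded by the number of components and $u$ is an injective operator of degree one. So $H$ embeds in $\bar H$ and $u$ is injective on $\bar H$. Consequently
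\begin{equation}\label{regular}
zS\cap u^kS=zu^kS.
\end{equation}
Note also that $\bar H/u^k\bar H=H/u^kH$. For $v\in V_j$, relation \eqref{skein} shows that $P(v)\in z^jS$ and that $z^{-j}P(v)\bmod z$ is given by the substitution defining $W_j$. Thus $W_j$ is well defined.

For $x\in\bar F_n$ we have $P(x)\in\fm^nS[h]$, so there are unique $s_k(x)\in S$ with
\[P(x)\equiv\sum_{k=0}^n(h-z)^{n-k}z^ks_k(x)\mod (h-z)^{n+1}.\]
By Proposition \ref{compare}(i), every tuple $(s_0,\dots,s_n)$ occurs. If $x\in F_{n+1}$, then all $s_k(x)$ lie in $zS$. The expansion
\[h^{n-j}z^j=\sum_{k=j}^n\binom{n-j}{k-j}(h-z)^{n-k}z^k\]
shows that for $x\in F_n$ the $k$-th component of $\psi_n(x\bmod F_{n+1})$ is the class of $s_k(x)$ in $S/(zS+u^{k+1}S)=H/u^{k+1}H$.

Proposition \ref{compare}(iii) gives the following criteria, in which the conditions are imposed for all $k=0,\dots,n$.
\begin{itemize}
\item[(a)] An element $x\in F_n$ lies in $A_n$ if and only if $s_k(x)\in u^kS$.
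\item[(b)] An element $x\in F_{n+1}$ lies in $A_{n+1}$ if and only if $s_k(x)\in zu^{k+1}S$.
\item[(c)] An element $x\in F_n$ satisfies $x\in A_n$ and $hx\in A_{n+1}$ if and only if $s_k(x)\in u^{k+1}S$.
\end{itemize}
For (c), note that if $x\in A_n$, then $hx\in F_{n+1}$ and $P(hx)\equiv zP(x)$ modulo $\fq^{n+1}S[h]$.

Suppose that $x\in A_n$ represents a torsion class with zero symbol. Then $x\in F_{n+1}$, and by (c) and \eqref{regular} we have $s_k(x)\in zu^{k+1}S$. By (b), $x\in A_{n+1}$. So $\phi_n$ is injective on the torsion. By (c), $\psi_n\phi_n$ vanishes on the torsion.

Now let $x\in F_n$ represent an element of $\ker\psi_n$, so that $s_k(x)=u^{k+1}s_k'+zs_k''$ with $s_k',s_k''\in S$. Choose $\bar y\in\bar F_{n+1}$ with $s_k(\bar y)=zs_k''$, using Proposition \ref{compare}(i). Since $c$ is invertible modulo $u^{n+1}$, Formula \eqref{unF} gives $\bar F_{n+1}=F_{n+1}+\bar A_{n+1}$. Write $\bar y=y+y'$ accordingly. Then $s_k(y')\in zu^{k+1}S$, so $s_k(x-y)\in u^{k+1}S$. By (c), $x-y$ represents a torsion class, and its symbol is $x\bmod F_{n+1}$.

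The map $\psi_n$ is $\Z[u]$-linear and becomes surjective when $c$ is inverted. On its target $c^{-1}$ acts as a polynomial in $u$, so $\psi_n$ is surjective. This proves exactness.

Finally, by (a), (b) and (c), the elements $s_k(x)$ define a map
\[A_n/A_{n+1}\to\bigoplus_{k=0}^nu^kS/u^{k+1}S\]
whose kernel is the torsion and which turns $h$ into $z$. It becomes surjective when $c$ is inverted, by Proposition \ref{compare}(i). Since $c$ acts as the identity on the target, the map is surjective.
\end{proof}

\subsection{Proof of Corollary \ref{cor1}.}
Let $\mathcal T=\Tors(A_n/A_{n+1})$. The last group in Theorem \ref{main} is free abelian of finite rank $N$, so $\bigoplus_{j\le n}V_j/V_{j+1}\cong\mathcal T\oplus\Z^N$. The projection of $\phi_n(\mathcal T)$ to $V_0/V_1=\Z[u]$ contains $u^{n+1}\Z[u]$, so it is free abelian of infinite rank. Thus $\mathcal T$ has a free abelian summand of infinite rank, and $\mathcal T\oplus\Z^N\cong\mathcal T$. It remains to apply \eqref{ATthm}. \qed

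\subsection{Proof of Corollary \ref{cor2}.}
We claim that $x\in A_n$ if and only if $x\in F_n$ and $x$ vanishes in $\Lambda\otimes(A/A_n)$. These conditions are clearly necessary. Suppose that they hold but $x\in A_m\setminus A_{m+1}$ for some $m<n$. The class of $x$ in $A_m/A_{m+1}$ has zero symbol and is annihilated by a power of $h$. Its last non-zero multiple by a power of $h$ is a torsion class with zero symbol, contrary to Theorem \ref{main}.

For $x\in V$, the condition $x\in F_n$ means that $x\in V_n$. By Theorem \ref{local}, the second condition means that the Homfly polynomial of $x$ is divisible by $(a-1)^n$. This proves the first assertion.

Next, $\bigcap A_n\subset\bigcap F_n=(\bigcap V_n)[h]$. The Homfly polynomial of any link lies in $\Z[z,u,a^{-1}]\subset\Z[u][[z]]$, where $a=1-zu$. By \eqref{skein} it maps $V_n$ to multiples of $z^n$, so it vanishes on $\bigcap V_n$. The claim now gives $\bigcap V_n\subset\bigcap A_n$. \qed

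\section{Proof of Theorem \ref{counter}}\label{proofcounter}

Write $M=N_-\cup(T\times[0,1])\cup N_+$, where $T=\R^2/\Z^2$ and $N_\pm$ are copies of the figure-eight knot exterior. Put $\Gamma=\pi_1(T)=\Z^2$ and $G_\pm=\pi_1(N_\pm)$, so that $\pi_1(M)=G_+*_\Gamma G_-$. Let $\omega$ be the determinant form on $\R^2$. We shall construct a combination of links $\eta\in V_1$ with $h\eta\in A_1$, and an invariant of order one which shows that $\eta\notin A_1$.

\subsection{An invariant of order one.}
The manifolds $N_\pm$ have hyperbolic interiors of finite volume. Hence $\pi_2(M)=0$, the subgroup $\Gamma$ is malnormal in $G_\pm$ and has infinitely many double cosets there, and each non-cyclic abelian subgroup of $G_\pm$ is conjugate into $\Gamma$.

By malnormality, no non-trivial element of $\pi_1(M)$ fixes two edges of the Bass--Serre tree. So a finitely generated abelian subgroup either acts faithfully by translations on a line, and is cyclic, or fixes a vertex. Thus the pair $(g,g')$ of an essential elementary loop is conjugate into $\Gamma$.

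Choose $e_1,e_2\in G_+\setminus\Gamma$ in distinct double cosets of $\Gamma$, and $e_3,e_4\in G_-\setminus\Gamma$ in distinct double cosets. For $\gamma_1,\dots,\gamma_4\in\Gamma$, let $k(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ be the conjugacy class of the cyclically reduced word
\[\gamma_1e_1\,\gamma_3e_3\,\gamma_2e_2\,\gamma_4e_4 .\]
Two conjugate cyclically reduced words of length at least two differ by a cyclic permutation followed by conjugation by an element of $\Gamma$ \cite[Theorem IV.2.8]{LS}. In particular, the cyclic sequence of the double cosets of the syllables is an invariant of the conjugacy class. For two of our words the permutation must be trivial. Comparing the syllables one at a time and using malnormality, we then find that the four elements $\gamma_i$ agree. So we can define a homotopy invariant $\lambda$ of links by
\[\lambda(L)=\omega(\gamma_1-\gamma_2,\gamma_3-\gamma_4)\]
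if $L$ is a knot in the class $k(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$, and $\lambda(L)=0$ for all other links.

\begin{lem}\label{beta}
There is a link invariant $\beta:V\to\Z$ with $\beta(X_+)-\beta(X_-)=\lambda(X_0)$.
\end{lem}

\begin{proof}
The invariant $f(X_\bullet)=\lambda(X_0)$ is closed, since $\lambda$ is a homotopy invariant which vanishes on links with more than one component. By Lemma \ref{integrate}, we need only consider the loop in which a knot of class $g\in\Gamma$ in $T\times(0,1)$ is translated along $g'\in\Gamma$, while the other components form a fixed link $D$. After a homotopy, $D$ meets $T\times[0,1]$ in vertical strands, and no arc of $D\cap N_\pm$ is homotopic relative to its ends into $\partial N_\pm$.

Put $\epsilon_p=1$ for an upward strand $p$ and $\epsilon_p=-1$ for a downward one. The moving knot crosses $p$ algebraically $\epsilon_pd$ times, where $d=\pm\omega(g,g')$ does not depend on $p$. Smoothing any of these crossings gives, up to homotopy, the link $D_p$ obtained from $D$ by inserting $g$ in $p$. So the integral of $f$ is $d\sum_p\epsilon_p\lambda(D_p)$.

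Suppose that some term is non-zero. The words read along $D$ and $D_p$ are cyclically reduced and have the same double cosets of syllables. Hence $D$ is a knot with four vertical strands, in some class $k(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$. With $\alpha=\gamma_1-\gamma_2$ and $\alpha'=\gamma_3-\gamma_4$, the sum is
\[\pm\big(\omega(\alpha+g,\alpha')+\omega(\alpha-g,\alpha')-\omega(\alpha,\alpha'+g)-\omega(\alpha,\alpha'-g)\big)=0.\qedhere\]
\end{proof}

The additive map $A\to\Z$ given by $\sum h^iv_i\mapsto\beta(v_0)+\lambda(v_1)$ annihilates $A_1$. Therefore
\begin{equation}\label{betaA1}
\beta(V\cap A_1)=0.
\end{equation}

\subsection{Braids on the torus.}
Fix four generic points $p_1,\dots,p_4$ in the open unit square, and use this square to identify paths between them with elements of $\Gamma$. Choose disjoint arcs in $N_+$ from $p_1$ to $p_3$ and from $p_2$ to $p_4$, representing $e_1$ and $e_2$. Choose disjoint arcs in $N_-$ from $p_3$ to $p_1$ and from $p_4$ to $p_2$, representing $e_3$ and $e_4$.

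A pure braid $b$ in $T\times[0,1]$ based at these points, with strands $1,2$ oriented upwards and strands $3,4$ downwards, closes up to a two-component link $L_b$. Let $\gamma_i\in\Gamma$ be the class of the $i$-th oriented strand. We call $(\gamma_1,\dots,\gamma_4)$ the \emph{type} of $b$. It determines the homotopy class of $L_b$. As before, put $\alpha=\gamma_1-\gamma_2$ and $\alpha'=\gamma_3-\gamma_4$.

The difference of the first two strands is a loop $w_b$ of class $\alpha$ in $T\setminus\{0\}$, based at $p=p_1-p_2$. Let $w$ be any loop in $T\setminus\{0\}$ based at $p$, of class $\alpha\in\Gamma$. Lift it to the plane starting at $p$ and translate by $-p$. The result is homotopic, in the complement of $\Z^2-p$, to a path from $0$ to $\alpha$ along the lines of the integer grid. Close this path by a straight segment, and let $\nu_w(\xi)$ be its winding number about $\xi\in\R^2$. Define
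\[\Ar(w)=\int\nu_w(\xi)\,d\xi,\qquad \mu_0(w)=\int\nu_w(\xi)(\alpha-2\xi)\,d\xi .\]
For $m\in\Z^2$, the grid square containing the puncture $m-p$ has centre $m-v$, where $v$ does not depend on $m$. Put $\mu(w)=\mu_0(w)-2\Ar(w)v$. If the lift of $w$ is pushed across $m$ so that its winding number about $m$ increases by one, then $\mu(w)$ increases by $\alpha-2m$.

\begin{lem}\label{formula}
There are a sign $\varepsilon$ and a real function $\chi$ on $\Gamma^4$ such that
\[\beta(L_b)=\varepsilon\,\omega(\mu(w_b),\alpha')+\chi(\gamma_1,\dots,\gamma_4)\]
for all pure braids $b$.
\end{lem}

\begin{proof}
Two braids of the same type are related by crossing changes between distinct strands. Smoothing a crossing of an upward and a downward strand gives a link which is homotopic to one meeting a level torus only twice. Smoothing a crossing of strands $3$ and $4$ gives a knot whose syllables occur in the cyclic order $e_1,e_4,e_2,e_3$. In both cases $\lambda$ vanishes, so $\beta(L_b)$ is unchanged. So is $w_b$.

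At a crossing change between strands $1$ and $2$, the lift of $w_b$ passes through a point $m\in\Z^2$. The smoothing is a knot of class $k(\gamma_1-m,\gamma_2+m,\gamma_3,\gamma_4)$, on which $\lambda$ equals $\omega(\alpha-2m,\alpha')$. The sign of the crossing change is the change in the winding number about $m$ times a universal sign $\varepsilon$. Hence $\beta(L_b)-\varepsilon\,\omega(\mu(w_b),\alpha')$ depends only on the type of $b$.
\end{proof}

Let $w,w'$ have classes $\alpha,\gamma$. Then $\nu_{ww'}$ is the sum of $\nu_w$, the translate of $\nu_{w'}$ by $\alpha$, and the winding number of the triangle with vertices $0,\alpha,\alpha+\gamma$. This triangle has signed area $\frac12\omega(\alpha,\gamma)$ and centroid $\frac13(2\alpha+\gamma)$. Therefore
\begin{align*}
\Ar(ww')&=\Ar(w)+\Ar(w')+\tfrac12\omega(\alpha,\gamma),\\
\mu_0(ww')&=\mu_0(w)+\mu_0(w')+\Ar(w)\gamma-\Ar(w')\alpha+\tfrac16\omega(\alpha,\gamma)(\gamma-\alpha).
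\end{align*}
Taking $w'=w^{-1}$ shows that $\Ar$ and $\mu_0$ change sign under inversion. It follows that
\begin{equation}\label{second}
\mu(ww')+\mu(ww'^{-1})-2\mu(w)=\tfrac13\omega(\alpha,\gamma)\gamma.
\end{equation}

For a primitive class $\gamma\in\Gamma$, let $b_i^\gamma$ be the braid whose $i$-th oriented strand runs once along the closed geodesic of class $\gamma$ through $p_i$, the other strands being vertical. Placing it on top of $b$, define
\[R(b,\gamma)=L_{bb_1^\gamma}+L_{bb_2^\gamma}-L_{bb_3^\gamma}-L_{bb_4^\gamma}\in V.\]
Add to $L_b$ a horizontal closed geodesic of class $\gamma$ above the braid, and translate it once across $T$. It returns to its initial position after four crossing changes, with signs $\pm(1,1,-1,-1)$. The four smoothings are the links $L_{bb_i^\gamma}$. Thus
\begin{equation}\label{hR}
hR(b,\gamma)\in A_1.
\end{equation}
The difference loops of the four braids $bb_i^\gamma$ are $w_bw'$, $w_bw'^{-1}$, $w_b$, $w_b$, where $w'$ has class $\gamma$. The corresponding values of $\gamma_3-\gamma_4$ are $\alpha',\alpha',\alpha'+\gamma,\alpha'-\gamma$. By \eqref{second}, the first term in Lemma \ref{formula} contributes to $\beta(R(b,\gamma))$ the amount
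\begin{equation}\label{Theta}
-\tfrac\varepsilon3\,\Theta,\qquad\text{where}\quad\Theta=\omega(\gamma_1-\gamma_2,\gamma)\,\omega(\gamma_3-\gamma_4,\gamma).
\end{equation}

\subsection{The case $n=0$.}
Take five pairs of variables $t=(x,y)$ and $t_i=(x_i,y_i)$, $i=1,\dots,4$, and write $t^{(k,l)}=x^ky^l$. Put
\[\ell_{ij}=(x_i-x)(y_j-y)-(y_i-y)(x_j-x),\qquad Q=x^{-1}y^{-1}\ell_{13}\ell_{24}.\]
The Laurent polynomial $Q$ vanishes when $t=t_i$, for each $i$. Each $\ell_{ij}$ has degree one in $t$, so the exponents of $t$ in $Q$ are among
\[(-1,-1),\ (0,-1),\ (1,-1),\ (-1,0),\ (-1,1),\ (0,0).\]
All of these except the last are primitive. For each term $q\,t^\gamma t_1^{\gamma_1}\cdots t_4^{\gamma_4}$ of $Q$ with $\gamma\ne0$, choose a braid $b$ of type $(\gamma_1,\dots,\gamma_4)$ and form $q\,R(b,\gamma)$. Let $\eta\in V$ be the sum of these elements. By \eqref{hR}, $h\eta\in A_1$.

Replace each braid in this sum by the monomial $t_1^{\gamma_1}\cdots t_4^{\gamma_4}$ recording its type. The result is
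\[Q|_{t=t_1}+Q|_{t=t_2}-Q|_{t=t_3}-Q|_{t=t_4}=0,\]
since the terms with $\gamma=0$ cancel in this expression. So $\eta\in V_1$, and the function $\chi$ contributes nothing to $\beta(\eta)$. By \eqref{Theta}, $\beta(\eta)=-\frac\varepsilon3\sum q\,\Theta$. Here the sum may be taken over all terms of $Q$, as $\Theta=0$ when $\gamma=0$.

To evaluate the sum, substitute $t=e^\xi$ and $t_i=e^{\xi_i}$ coordinatewise. Then $\sum q\,\Theta$ is the value at the origin of $\Theta(\partial)Q$, where $\Theta(\partial)$ is obtained by replacing $\gamma,\gamma_i$ with the gradients in $\xi,\xi_i$. This operator is homogeneous of order four, and of order two in $\xi$. The Taylor series of $Q$ begins with the quartic term
\[\omega(\xi_1-\xi,\xi_3-\xi)\,\omega(\xi_2-\xi,\xi_4-\xi).\]
With $o_i=\omega(\xi_i,\xi)$, its part of degree two in $\xi$ is $(o_1-o_3)(o_2-o_4)$. In the same notation $\Theta=(o_1-o_2)(o_3-o_4)$.

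For the pairing $(f_1,f_2)\mapsto(f_1(\partial)f_2)(0)$, the six products $o_io_j$ with $i<j$ are mutually orthogonal. If $\xi=(r,s)$ and $\xi_i=(r_i,s_i)$, then
\[o_io_j=r_ir_js^2-r_is_jrs-s_ir_jrs+s_is_jr^2\]
pairs with itself to give $2+1+1+2=6$. Our two polynomials have exactly the terms $-o_1o_4$ and $-o_2o_3$ in common. Hence $\sum q\,\Theta=12$ and
\[\beta(\eta)=\pm4.\]
By \eqref{betaA1}, no non-zero integer multiple of $\eta$ lies in $A_1$. Since $\eta\in V_1$, there is $\eta_0\in V$ with $\eta\equiv h\eta_0$ modulo $A_1$. So the class of $\eta$ has the required properties for $n=0$.

\subsection{The case $n\ge1$.}
Let $\theta=\tr(\rho\sigma)=\tr(\sigma^2)-u-h$, and let $\theta_1,\theta_2$ be its insertions in the two strands of $X_0$. We do not invert $c$ here. The identity
\[\theta_1\rho-\rho\theta_2=-h(\theta_1-\theta_2)\]
shows that $h(\theta_1-\theta_2)$ lies in the square of the ideal $(\rho)$. Therefore inserting $h\theta^n$ at an arbitrary point of a link defines a $\Z[h]$-linear map
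\[\tau:A/A_1\to A_n/A_{n+1},\]
whose values are divisible by $h$. Since $h^2\eta_0\in A_1$, we have $h^2\tau(\eta_0)=0$.

By the Leibniz rule, differentiation in $h$ maps $A_{k+1}$ to $A_k$ for all $k$, cf.\ \cite[Lemma 5.2]{AT}. Applying it $n$ times to a representative of $\tau(\eta_0)$, we obtain
\[(-1)^nn!\,h\eta_0\equiv(-1)^nn!\,\eta\not\equiv0\mod A_1,\]
because the other term still contains a factor $\theta$. So $\tau(\eta_0)\ne0$. One of the elements $\tau(\eta_0)$ and $h\tau(\eta_0)$ is thus non-zero, divisible by $h$ and annihilated by $h$. \qed

\end{document}
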